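# Aggregating IP Forwarding Tables Online: A Constant Competitive Ratio with Nearly Optimal Memory

Claude

*Autonomous unpublished manuscript*

## Abstract

A router can save memory by replacing its forwarding table with a smaller equivalent one, but a single route change may then force many rules to be rewritten. Online FIB aggregation asks for the best balance between the two costs when future changes are unknown. The best known algorithm is $O(w)$-competitive for $w$-bit addresses, and this ratio is optimal within a natural class of algorithms. We show that the dependence on $w$ can be removed. First, we give a deterministic 30-competitive algorithm, which works even if each event changes the routes arbitrarily. Then, we show that almost none of the loss has to be paid in memory. With room for $(1+\varepsilon)k$ rules, the algorithm makes $O(1/\varepsilon)$ times as many updates as any offline solution with room for $k$ rules, up to a start-up cost. A factor of $\Omega(\log(1/\varepsilon))$ is unavoidable for deterministic algorithms.

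## 1 Introduction

Compression works by letting many items share one description. When the items change, the sharing may have to be undone, and the work can be out of all proportion to the change. A system that keeps its data compressed must therefore decide which redundancy to remove and which to keep for later use, without knowing what will change next.

The Forwarding Information Base (FIB) of an IP router is a standard instance of this problem. It is stored in scarce, fast memory, and the routing protocol modifies it continually. Under longest prefix matching, very different sets of rules can forward every packet in the same way. Choosing a small one is called *FIB aggregation*, and it needs no change to the lookup hardware.

### 1.1 Online FIB Aggregation

For fixed routes, a smallest table can be computed efficiently [6]. To account for route changes, Bienkowski, Sarrar, Schmid, and Uhlig [3, 4] studied the following online problem. Each stored rule costs 1 per unit of time, and inserting, deleting, or modifying a rule costs $\alpha$. The total is compared with that of an optimal solution that knows the future.

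They gave an $O(w)$-competitive algorithm, where $w$ is the address length. They also proved that this is asymptotically optimal within a class of algorithms based on so-called sticks. Since $w$ is 32 for IPv4 and 128 for IPv6, it matters whether the factor $w$ belongs to the problem or only to that class. A constant ratio was known for independent prefixes, which are not nested in one another [2]. To our knowledge, the general case has remained open.

### 1.2 Our Contributions

We show that the competitive ratio of online FIB aggregation is bounded by an absolute constant. All our upper bounds come from one update procedure, which has no parameters and keeps no state besides the table.

The procedure *tracks every offline solution at once* (Theorem 1). Suppose that an offline solution has made $u$ updates since our table was last rebuilt. Then our table has at most $5u$ more rules than the offline table. Moreover, we have made $O(u)$ updates, plus a one-time charge proportional to the size of the offline table at the rebuild.

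Rebuilding at regular intervals gives a *30-competitive algorithm* (Theorem 2). With longer intervals, our total cost is at most $1+\varepsilon$ times the offline memory cost plus $28+40/\varepsilon$ times the offline update cost, up to an additive constant.

Rebuilding only on overflow gives an algorithm for routers with a *hard memory limit* (Theorem 3). With capacity $(1+\varepsilon)k$, it is $(20+40/\varepsilon)$-competitive in the number of updates against capacity $k$. Some slack is necessary (Theorem 4).

### 1.3 Structure of the Paper

Section 2 defines the problem and translates tables into partitions of the address space. Section 3 presents the update procedure and its two invariants, and Section 4 derives the competitive bounds. Section 5 discusses earlier work, and Section 6 concludes. Three longer proofs are given in the Appendix.

## 2 Prefix Tables and Their Costs

Let $T$ be the complete binary tree of depth $w$. Its leaves are the *addresses* and its nodes are the prefixes. We write $T_v$ for the subtree rooted at $v$, and $v_0,v_1$ for the children of $v$.

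A *table* places *rules* on some nodes, at most one per node, and each rule carries a *label* (a next hop). An address *matches* the first rule on its path to the root. The table *realizes* a function $f$ from addresses to labels if every address $a$ matches a rule with label $f(a)$.

For example, let $w=3$, give label 2 to the addresses 000 and 100, and give label 1 to the others. Both of the following tables realize this function.

| Table | Rules |
|---|---|
| $A$ | root → 1, 000 → 2, 100 → 2 |
| $B$ | root → 2, 001 → 1, 01 → 1, 101 → 1, 11 → 1 |

Table $A$ is smaller. However, moving the two special addresses to another next hop takes two updates in $A$ and only one in $B$.

### 2.1 The Online Problem

An input starts with a function and a table of $n_0$ rules realizing it. Finitely many *events* then occur in a bounded time interval beginning at 0. An event replaces the current function with an arbitrary new one. In particular, it may add, remove, or relabel any number of routes.

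A *schedule* $S$ starts from the given table and changes it at finitely many instants, so that it always realizes the current function. An *update* inserts, deletes, or relabels one rule, and updates made at the same instant take effect together. Let $\mathrm{upd}(S)$ be the number of updates, and let $\mathrm{mem}(S)$ be the integral of the table size over time. For $\alpha>0$, the cost of $S$ is

$$\mathrm{cost}(S)=\mathrm{mem}(S)+\alpha\cdot\mathrm{upd}(S).$$

An online algorithm ALG is *$\rho$-competitive* if $\mathrm{cost}(\mathrm{ALG})\le\rho\cdot\mathrm{cost}(S)+\gamma$ for every input and every schedule $S$, where $\gamma$ does not depend on the events or on the length of the interval.

We call insertions and relabelings *writes*. A deleted rule was either present initially or inserted earlier, so

$$\mathrm{upd}(\mathrm{ALG})\le 2\cdot(\text{number of writes})+n_0. \tag{1}$$

We treat "no route" as an ordinary label. If such discard rules are unavailable and the set of routed addresses is fixed, rules can only lie in the maximal fully routed subtrees. One can then run the update procedure separately in each subtree and add up the bounds of Theorem 1.

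### 2.2 Convex Partitions

The exact position of a rule matters less than the set of addresses that match it. For a nonempty set $B$ of addresses, let $\mathrm{top}(B)$ be their lowest common ancestor. Let $\mathrm{span}(B)$ be the union of the paths from $\mathrm{top}(B)$ to the members of $B$. An edge lies in $\mathrm{span}(B)$ exactly when $B$ has members on both sides of it.

A node $v$ is a *junction* of $B$ if $B$ meets both $T_{v_0}$ and $T_{v_1}$. The set $B$ has exactly $|B|-1$ junctions, all in its span.

**Definition 1.** A partition of a set of addresses is *convex* if its blocks have pairwise node-disjoint spans. It is *compatible* with $f$ if $f$ is constant on each block.

To *cut* a convex partition at the edge above $v$ is to replace each block $B$ with the nonempty sets among $B\cap T_v$ and $B\setminus T_v$. At most one block splits, because at most one span contains the edge. The two parts have disjoint spans contained in the old span, so the result is convex. A cut creates no junction, and if it splits a block then it destroys exactly one.

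**Proposition 1.** *(a) In a table with $k$ rules that realizes $f$, grouping the addresses by the rule they match gives a convex partition compatible with $f$, with at most $k$ blocks. Inserting a rule changes this partition by at most one cut.*

*(b) Let $P$ be a convex partition of all addresses that is compatible with $f$. Placing the label of each block $B$ at $\mathrm{top}(B)$ gives a table of $|P|$ rules that realizes $f$.*

*Proof.* (a) Assign each node to the first rule on its path to the root, if there is one. The nodes assigned to a rule form a connected subtree, which contains the span of the corresponding block. A new rule at $v$ separates the members of one block inside $T_v$ from those outside.

(b) The path from $a\in B$ to $\mathrm{top}(B)$ lies in $\mathrm{span}(B)$, so it contains the top of no other block. ∎

Write $P\wedge Q$ for the common refinement of two partitions.

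**Proposition 2.** *Convex partitions $P,Q$ of the same nonempty set satisfy $|P\wedge Q|\le|P|+|Q|-1$.*

*Proof.* Order the blocks of $Q$ by nondecreasing depth of their tops. Cut $P$ at the edge above each top except the first. None of these $|Q|-1$ edges lies in a span of $Q$. If $B$ precedes $B'$, then no member of $B$ is below $\mathrm{top}(B')$, since otherwise that node would lie in $\mathrm{span}(B)$. So the edges separate any two blocks of $Q$, and the result of the cuts is $P\wedge Q$. ∎

When $f$ changes to $f'$, the *requests* of the event are the nonempty sets

$$D_c=\{a: f(a)\ne c,\ f'(a)=c\}.$$

A schedule can serve these requests cheaply only if they consist of few of its blocks.

**Proposition 3.** *Suppose that $u$ updates, including $i$ insertions and $d$ deletions, turn a table realizing $f$ into a table realizing $f'$. Let $Q$ and $Q'$ be the partitions of the two tables. There is a convex partition $\widehat Q$, obtained from $Q$ by at most $i$ cuts and from $Q'$ by at most $d$ cuts, such that every request is a union of blocks of $\widehat Q$. All requests together contain at most $u$ blocks.*

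*Proof.* Place a rule on every node that has one in either table, and let $\widehat Q$ be the resulting partition. The statements about cuts follow from Proposition 1(a). As $\widehat Q$ refines $Q$ and $Q'$, both functions are constant on each of its blocks.

Consider the block belonging to a node $v$. If $v$ was not updated, it carries the same rule in both tables, and the addresses of the block match that rule in both. Such a block belongs to no request. At most $u$ nodes were updated. ∎

## 3 Tracking an Unknown Table

The algorithm maintains a convex partition $P$ of all addresses, compatible with the current function. It installs the table given by Proposition 1(b).

After a request $D$, we would like $D$ to be a single block, so that it is cheap to change again. Other blocks may be in the way, and cutting all of them may be too expensive. We therefore allow *one cut on each non-branching path* of $\mathrm{span}(D)$, and then join whatever can be joined.

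### 3.1 Construction and Update

The first operation rebuilds the partition from scratch. It is the parsimony algorithm of Fitch [8], whose recursion also underlies optimal static aggregation [6].

> **restart**$(f)$
>
> 1. Set $F(a)=\{f(a)\}$ for each address $a$. Going upwards, set $F(v)=F(v_0)\cap F(v_1)$ if this is nonempty, and $F(v)=F(v_0)\cup F(v_1)$ otherwise.
> 2. Give the root a label from its set. Going downwards, give each node $v$ the label of its parent if that label is in $F(v)$, and any label from $F(v)$ otherwise.
> 3. Delete the edges whose ends have different labels. The address sets of the components are the blocks of $P$.

The result is convex and compatible with $f$.

For the second operation, divide $\mathrm{span}(D)$ into *segments*. A segment is a downward path from a junction of $D$ to the next junction or address of $D$. There are $2|D|-2$ segments, two for each junction.

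> **serve**$(D,c)$
>
> 1. Remove the members of $D$ from their blocks and discard empty blocks. Call the remaining blocks, and the parts they are later cut into, *old*. Call an edge *busy* while it lies in the span of an old block.
> 2. Visit the segments in any order. If the current segment has a busy edge, cut at its topmost busy edge.
> 3. After all visits, call a segment *blocked* if it still has a busy edge. Delete the edges and interior nodes of the blocked segments from $\mathrm{span}(D)$. The nonempty address sets of the components become *new* blocks, with label $c$.

At an event, we serve its requests one after another and install the final table.

To illustrate, start with a single block and request $D=\{000,100\}$. There are two segments, both starting at the root. On the left one we cut above node 0. The block $\{001,010,011\}$ still uses the edge above 00, so this segment stays blocked. On the right one we cut above node 10, which clears it. The new blocks are $\{000\}$ and $\{100\}$. If $D$ is requested again, the left segment is cleared too, and we arrive at the layout of table $B$.

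**Lemma 1.** *After step 2 of* **serve**, *no junction of $D$ lies in the span of an old block, and every blocked segment contains a junction of an old block. After step 3, the partition is convex and compatible with the function obtained by giving $D$ the label $c$.*

*Proof.* Spans only shrink in steps 1 and 2. Hence the first edge of a segment is never busy after that segment has been visited.

A span that contains an internal node contains an edge to one of its children. At a junction of $D$, both such edges are first edges of segments. This proves the first claim.

In a blocked segment, let $z$ be the upper end of the topmost busy edge. Then $z$ is an interior node of the segment, and it lies in an old span that does not contain the edge above $z$. So $z$ is the top of that old block, and hence one of its junctions.

Finally, a span that contains an internal node contains at least two of its incident edges. Thus no interior node of an unblocked segment lies in an old span. Neither does any address of $D$. The components in step 3 are therefore disjoint from the old spans and from each other, which gives convexity. Each old block keeps its label, and each new block lies in $D$, which gives compatibility. ∎

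Both operations take time polynomial in $w$ and the table sizes. Suppose that the functions before and after the event are given by tables. It suffices to work on the binary trie formed by the ancestors of all rules in these tables and ours, together with their siblings. The subtree at a leaf of this trie is never split, so it can be treated as a single address.

### 3.2 Churn Bound

We compare $P$ with a convex partition $Q$ of all addresses, which will come from an offline table. The first potential measures how far $P$ is from refining $Q$:

$$\Phi(P,Q)=|P\wedge Q|-|P|=\sum_{B\in P}\bigl(q(B)-1\bigr),$$

where $q(B)$ is the number of blocks of $Q$ that meet $B$. By Proposition 2, $0\le\Phi\le|Q|-1$.

The partition $P\wedge Q$ is convex, and cutting $Q$ cuts $P\wedge Q$ at the same edge. So a cut of $Q$ raises $\Phi$ by at most 1, and undoing a cut does not raise it.

Suppose that a request $D$ is the union of $m$ blocks of $Q$. Call a segment *good* if it lies in the span of one of these blocks, and *bad* otherwise. A cut in step 2 is good or bad according to its segment. The algorithm cannot tell the two kinds apart, but few segments are bad.

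**Lemma 2.** *At most $2m-2$ segments are bad.*

*Proof.* Let $E\subseteq D$ be a block of $Q$, and let $v$ be a junction of $E$. Every path from $v$ down to a member of $E$ begins with a whole segment. So both segments starting at $v$ lie in $\mathrm{span}(E)$. This accounts for $\sum_E 2(|E|-1)=2|D|-2m$ good segments out of $2|D|-2$. ∎

Each good cut lowers $\Phi$, and each blocked segment has received a cut. This is enough to pay for the request.

**Lemma 3.** *Suppose that $D$ is the union of $m$ blocks of $Q$. Then the number of writes caused by* **serve**$(D,c)$, *plus three times the change in $\Phi$, is at most $7m$.*

The proof is in the Appendix.

### 3.3 Memory Size Bound

Lemma 3 already keeps $|P|$ within a constant factor of the offline size plus the number of offline updates. To remove the factor on the size, we count junctions.

Let $\beta_P(v)=1$ if $v$ is a junction of a block of $P$, and let $\beta_P(v)=0$ otherwise. Then $|P|=2^w-\sum_v\beta_P(v)$, so we need $P$ to have almost as many junctions as $Q$.

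A *marking* is a function $x$ from nodes to $\{0,1\}$ that is zero on all addresses. The *defect* of an internal node $v$ is

$$\max\bigl\{0,\ \beta_Q(v)+x(v)-\beta_P(v)-x(v_0)-x(v_1)\bigr\}.$$

Informally, each junction of $Q$ issues a token, each junction of $P$ absorbs one, and $x$ passes tokens downwards, at most one per edge. Let $\Psi(P,Q)$ be the least total defect of a marking.

The sum of $x(v)-x(v_0)-x(v_1)$ over the internal nodes equals $x(\text{root})\ge0$. Therefore

$$|P|\le|Q|+\Psi(P,Q). \tag{2}$$

A cut of $Q$ creates no junction and destroys at most one. So it does not raise $\Psi$, and undoing it raises $\Psi$ by at most 1.

**Lemma 4.** *After* **restart**$(f)$, *we have $\Psi(P,Q)=0$ for every convex partition $Q$ of all addresses that is compatible with $f$.*

*Proof.* The label of an internal node $v$ lies in $F(v)\subseteq F(v_0)\cup F(v_1)$, so it passes to at least one child. Thus every node has a downward path to an address within its component. If $F(v_0)\cap F(v_1)\ne\emptyset$, the label passes to both children, and so $\beta_P(v)=1$.

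Set $x(v)=1$ exactly when $v$ lies in the span of a block of $Q$ whose label is not in $F(v)$. This is a marking, and nodes outside the spans of $Q$ have defect zero.

Let $v$ be an internal node in the span of a block of $Q$ with label $c$. It has $1+\beta_Q(v)$ children in that span. Suppose that $j$ of them have $c$ in their set. Then $x(v_0)+x(v_1)\ge1+\beta_Q(v)-j$, and it suffices to show

$$x(v)+j\le1+\beta_P(v).$$

This is clear for $j=0$. For $j=1$, either $\beta_P(v)=1$, or $F(v)$ is the union of the two sets and $x(v)=0$. For $j=2$, both sets contain $c$, so $\beta_P(v)=1$ and $x(v)=0$. ∎

Serving a request nearly preserves this property. The reason is Lemma 1: a blocked segment may prevent a junction of $D$ from forming, but it contains an old junction that can absorb the token instead.

**Lemma 5.** *Suppose that $D$ is the union of $m$ blocks of $Q$. Then* **serve**$(D,c)$ *raises $\Psi$ by at most $4m$.*

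This proof is also in the Appendix. Together, the two potentials give our central result.

**Theorem 1.** *Let $S$ be any schedule. Suppose that the algorithm restarts when the table of $S$ has $k_0$ rules, and afterwards only serves requests. Consider a later moment at which the table of $S$ has $k$ rules. Suppose that $S$ has made $u$ updates since the restart, $i$ of them insertions. Then:*

*(a) the algorithm's table has at most $k+5u$ rules;*

*(b) the algorithm has made at most $4k_0+3i+7u$ writes, including those of the restart.*

*Proof.* Let $Q$ be the partition of the table of $S$. At the restart, $\Psi=0$ by Lemma 4, and $\Phi\le k_0$. By (2), the restart makes at most $k_0$ writes.

Use Proposition 3 to divide each change of $S$ into three stages. First $Q$ is cut to $\widehat Q$. Next the algorithm serves the requests of the event, if there is an event. Finally cuts are undone to reach $Q'$. Altogether there are at most $i$ cuts and at most $u$ undone cuts. The values of $m$, summed over all requests, total at most $u$.

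Lemma 5 now gives $\Psi\le4u+u$, so (a) follows from (2). Lemma 3 and $\Phi\ge0$ bound the writes after the restart by $3k_0+3i+7u$, which proves (b). ∎

If only updates are counted, no restart is needed after time 0. Then (1) gives $\mathrm{upd}(\mathrm{ALG})\le20\,\mathrm{upd}(S)+9n_0$ for every schedule $S$.

## 4 Competitive Aggregation

It remains to decide when to restart. A restart removes the excess $5u$ in Theorem 1(a), at the price of the term $4k_0$ in Theorem 1(b).

### 4.1 Paying for Memory

Fix $\tau>0$. Restart at times $0,\tau,2\tau,\ldots$, in each case before anything else happens at that instant.

**Theorem 2.** *For every input and every schedule $S$,*

$$\mathrm{mem}(\mathrm{ALG})\le\mathrm{mem}(S)+5\tau\,\mathrm{upd}(S),$$

$$\mathrm{upd}(\mathrm{ALG})\le\frac8\tau\,\mathrm{mem}(S)+28\,\mathrm{upd}(S)+9n_0.$$

*Consequently, for any $\varepsilon>0$ and $\tau=8\alpha/\varepsilon$,*

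$$\mathrm{cost}(\mathrm{ALG})\le(1+\varepsilon)\,\mathrm{mem}(S)+\Bigl(28+\frac{40}{\varepsilon}\Bigr)\alpha\,\mathrm{upd}(S)+9\alpha n_0.$$

*In particular, the algorithm with $\tau=2\alpha/7$ is 30-competitive.*

*Proof.* Call $[e\tau,(e+1)\tau)$ epoch $e$; the last epoch may be shorter. Let $u_e$, $i_e$, and $M_e$ be the number of updates, the number of insertions, and the memory cost of $S$ in epoch $e$. Let $k_e$ be the size of its table at the restart that opens the epoch.

Integrating Theorem 1(a) bounds the algorithm's memory cost in epoch $e$ by $M_e+5\tau u_e$. Summing gives the first inequality.

We have $k_0=n_0$. For $e\ge1$, the table of $S$ has at least $k_e-i_{e-1}$ rules throughout epoch $e-1$. Hence $k_e\le M_{e-1}/\tau+i_{e-1}$. By Theorem 1(b), the total number of writes is at most

$$\sum_e(4k_e+3i_e+7u_e)\le4n_0+\frac4\tau\,\mathrm{mem}(S)+14\,\mathrm{upd}(S).$$

Now (1) gives the second inequality, and the cost bound follows. For $\varepsilon=28$, the two coefficients are $29$ and $28+10/7$, both less than 30. ∎

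### 4.2 Bounded Memory

A router often has a fixed number of slots, and only the updates matter. Given $k$ and $\varepsilon>0$, restart at time 0 and whenever serving an event leaves more than $(1+\varepsilon)k$ blocks. In the latter case, only the table produced by the restart is installed.

**Theorem 3.** *Let $S$ be any schedule whose tables, including the initial one, have at most $k$ rules. Then the algorithm's table never has more than $(1+\varepsilon)k$ rules, and*

$$\mathrm{upd}(\mathrm{ALG})\le\Bigl(20+\frac{40}{\varepsilon}\Bigr)\mathrm{upd}(S)+9k.$$

*Proof.* A restart produces at most $k$ rules, by Lemma 4 and (2). So the capacity is respected.

Divide time into epochs at the restarts. An event that triggers a restart, and the response of $S$ to it, belong to the epoch that ends there. If $S$ makes $u$ updates in an epoch, the algorithm makes at most $4k+10u$ writes in it.

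In an epoch that ends with a restart, Theorem 1(a) gives $(1+\varepsilon)k<k+5u$, and so $4k<20u/\varepsilon$. The total number of writes is therefore at most $(10+20/\varepsilon)\,\mathrm{upd}(S)+4k$. Apply (1) with $n_0\le k$. ∎

The ratio must grow as the spare capacity shrinks.

**Theorem 4.** *For every $0<\varepsilon\le1/16$ there are $w$ and $k$ with the following property. For every deterministic online algorithm with capacity $(1+\varepsilon)k$, there are inputs, and schedules $S$ of capacity $k$, for which $\mathrm{upd}(\mathrm{ALG})$ is arbitrarily large and*

$$\mathrm{upd}(\mathrm{ALG})\ge\frac1{20}\ln\frac1{8\varepsilon}\cdot\mathrm{upd}(S).$$

See the Appendix for the proof. In particular, no absolute constant ratio is possible for deterministic algorithms when the two capacities are equal.

## 5 Related Works

Optimal static aggregation is due to Draves, King, Venkatachary, and Zill [6]. Incremental schemes such as those in [11, 12, 15] maintain a small table under route changes, and their update costs are assessed experimentally.

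Competitive analysis of the problem begins with Bienkowski and Schmid [2]. For independent prefixes, they gave a 3.603-competitive algorithm and a lower bound of 1.636. We do not improve those constants. The closest work is that of Bienkowski, Sarrar, Schmid, and Uhlig [3, 4], whose cost model we use and whose ratio $O(w)$ is replaced by a constant in Theorem 2. Their lower bound concerns stick-based algorithms only. Rule caching [1] is a different way to save memory, in which the router may refer unmatched packets to a controller.

Several of our tools are standard elsewhere. Convex partitions are the convex characters of phylogenetics [13], and the restart is Fitch's algorithm [8]. Charging cuts against an unknown optimal partition is familiar from approximation algorithms for agreement forests [9]. Comparison with an offline solution of smaller capacity goes back to Sleator and Tarjan [14], and restarting on overflow is the flush-when-full strategy for paging [10]. Theorem 4 adapts the marking argument of Fiat et al. [7]. The new ingredients are the rule of one cut per segment and its analysis through the potentials $\Phi$ and $\Psi$.

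## 6 Conclusions

Online FIB aggregation has a constant competitive ratio, independent of the address length, the number of next hops, and the update price. The table can also be kept almost as small as that of an offline solution, with a constant-factor loss in updates.

Two quantitative questions remain. We have not determined the best constant in Theorem 2, and 30 is unlikely to be close to it. With bounded memory, the optimal deterministic ratio lies between $\Omega(\log(1/\varepsilon))$ and $O(1/\varepsilon)$, and we leave this gap open. Our bounds on updates are amortized, and we have not measured the algorithm on routing traces.

## References

[1] M. Bienkowski, J. Marcinkowski, M. Pacut, S. Schmid, A. Spyra, and B. Tang. Online tree caching. arXiv:1602.08563.

[2] M. Bienkowski and S. Schmid. Competitive FIB aggregation for independent prefixes: Online ski rental on the trie. In *SIROCCO*, 2013.

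[3] M. Bienkowski, N. Sarrar, S. Schmid, and S. Uhlig. Competitive FIB aggregation without update churn. In *IEEE ICDCS*, 2014.

[4] M. Bienkowski, N. Sarrar, S. Schmid, and S. Uhlig. Online aggregation of the forwarding information base: Accounting for locality and churn. *IEEE/ACM Transactions on Networking*, 26(1):591–604, 2018.

[5] A. Borodin and R. El-Yaniv. *Online Computation and Competitive Analysis*. Cambridge University Press, 1998.

[6] R. Draves, C. King, S. Venkatachary, and B. Zill. Constructing optimal IP routing tables. In *IEEE INFOCOM*, 1999.

[7] A. Fiat, R. Karp, M. Luby, L. McGeoch, D. Sleator, and N. Young. Competitive paging algorithms. *Journal of Algorithms*, 12(4):685–699, 1991.

[8] W. Fitch. Toward defining the course of evolution: Minimum change for a specific tree topology. *Systematic Zoology*, 20(4):406–416, 1971.

[9] J. Hein, T. Jiang, L. Wang, and K. Zhang. On the complexity of comparing evolutionary trees. *Discrete Applied Mathematics*, 71:153–169, 1996.

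[10] A. Karlin, M. Manasse, L. Rudolph, and D. Sleator. Competitive snoopy caching. *Algorithmica*, 3:79–119, 1988.

[11] Y. Liu, B. Zhang, and L. Wang. FIFA: Fast incremental FIB aggregation. In *IEEE INFOCOM*, 2013.

[12] Y. Liu, X. Zhao, K. Nam, L. Wang, and B. Zhang. Incremental forwarding table aggregation. In *IEEE GLOBECOM*, 2010.

[13] C. Semple and M. Steel. *Phylogenetics*. Oxford University Press, 2003.

[14] D. Sleator and R. Tarjan. Amortized efficiency of list update and paging rules. *Communications of the ACM*, 28(2):202–208, 1985.

[15] Z. Uzmi et al. SMALTA: Practical and near-optimal FIB aggregation. In *ACM CoNEXT*, 2011.

## Appendix

**Proof of Lemma 3.** Let $p$ be the number of blocks of $P$ that meet both $D$ and its complement. Let $g$ and $b$ be the numbers of good and bad cuts, and let $n$ be the number of new blocks. By Lemma 2, $b\le2m-2$. We follow the sum $\sum_B(q(B)-1)$ through the three steps of **serve**.

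In step 1, blocks contained in $D$ disappear, and their terms were nonnegative. Since $D$ is a union of blocks of $Q$, each of the $p$ partly removed blocks stops meeting at least one block of $Q$. So the sum falls by at least $p$.

In step 2, a cut splits an old block in two. A block of $Q$ that meets both parts has the cut edge in its span. There is at most one such block, so the sum does not rise. If the cut is good, the only span of $Q$ containing the edge belongs to a block inside $D$, which meets neither part. So the sum falls by at least $g$ in this step.

In step 3, the sum rises by $J=M-n$, where $M$ is the number of nonempty intersections of a new block with a block of $Q$. Proposition 2, applied to the set $D$, gives $J\le m-1$.

We also have $M\le m+g$. Let $E\subseteq D$ be a block of $Q$. Its span is a union of whole segments, or a single address. If it contains $j$ blocked segments, deleting them leaves $j+1$ components, so $E$ meets at most $j+1$ new blocks. Each of these segments had a busy edge when it was visited, and therefore received a good cut. Summing over $E$ proves the claim, and hence $n\le m+g-J$.

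Only new blocks, and old blocks altered in steps 1 and 2, can need a write. So there are at most $p+2g+2b+n$ writes, and

$$\begin{aligned}
\text{writes}+3\,\Delta\Phi&\le p+2g+2b+(m+g-J)+3(J-p-g)\\
&\le m+2b+2J\\
&\le m+4(m-1)+2(m-1)<7m. \qquad∎
\end{aligned}$$

**Proof of Lemma 5.** Let $P'$ be the partition after the request, and let $x$ be a marking that attains $\Psi(P,Q)$. Call the $m$ blocks of $Q$ inside $D$ *requested*, and let $W$ be the set of nodes in their spans. Call a node an *obstacle* if it is a junction of an old block of $P'$.

Define a marking $x'$ as follows. Outside $W$, let $x'=x$. For $v\in\mathrm{span}(E)$ with $E$ requested, let $x'(v)=0$ if some downward path from $v$ to a member of $E$ contains no obstacle, $v$ included. Otherwise let $x'(v)=1$. We bound the total defect of $x'$ for $(P',Q)$.

*Nodes in $W$.* Let $v$ be an internal node of $T$ in $\mathrm{span}(E)$, with $E$ requested. We show that its defect is zero.

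*Case 1: only one child $v'$ of $v$ lies in $\mathrm{span}(E)$.* Then $\beta_Q(v)=0$. A positive defect would require $x'(v)=1$ and $x'(v')=0$. But then $v$ itself is an obstacle, so $\beta_{P'}(v)=1$, and the defect is zero.

*Case 2: both children lie in $\mathrm{span}(E)$.* Then $v$ is a junction of $D$, so it is not an obstacle by Lemma 1. Thus $x'(v)=\min\{x'(v_0),x'(v_1)\}$, and the defect is

$$\max\bigl\{0,\ 1-\beta_{P'}(v)-\max\{x'(v_0),x'(v_1)\}\bigr\}.$$

Suppose that both children have mark 0. Then there are obstacle-free paths from $v$ to members of $E$ through both children. These paths consist of whole segments, and by Lemma 1 none of the segments is blocked. The two addresses therefore lie in the same new block, and $\beta_{P'}(v)=1$. Again the defect is zero.

*Nodes outside $W$.* Here $\beta_Q(v)$ and the mark of $v$ are unchanged. The defect can rise only because the mark of a child changes, or because $v$ stops being a junction. Each such occurrence contributes at most 1.

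A child of $v$ that lies in $W$ must be the top of a requested block. So changed marks contribute at most $m$ in total.

To count the lost junctions, carry out step 1 by removing the requested blocks one at a time. Junctions are destroyed only by these removals and by cuts. Bad cuts destroy at most $2m-2$ of them. Every other operation *belongs to* a requested block $E$: it is either the removal of $E$ or a cut at an edge of $\mathrm{span}(E)$. We claim that the operations belonging to $E$ together destroy at most one junction outside $W$.

Suppose that one of them destroys a junction $z\notin W$ of a block $U$. If the operation is the removal of $E$, then $z$ has a member of $E$ below it. If it is a cut above a node $y\in\mathrm{span}(E)$, then $z$ is a proper ancestor of $y$, since any other junction survives in one of the two parts. In either case $z\notin\mathrm{span}(E)$, so $z$ is a proper ancestor of $\mathrm{top}(E)$.

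The operation detaches from $U$ only addresses below $\mathrm{top}(E)$. Since $z$ is destroyed, these include all members of $U$ on that side of $z$. This has two consequences.

First, $z$ was the lowest junction of $U$ above $\mathrm{top}(E)$, and $U$ was the unique block whose span contained the edge above $\mathrm{top}(E)$. So this operation destroys no second junction outside $W$.

Second, that edge lies in no span after the operation. Spans only shrink in steps 1 and 2, so no later operation belonging to $E$ can destroy a junction outside $W$. This proves the claim.

Altogether, the total defect rises by at most $m+(2m-2)+m<4m$. ∎

**Proof of Theorem 4.** We adapt the lower bound for randomized paging [7] (see also [5]). Let $g=\lfloor1/(4\varepsilon)\rfloor\ge4$, and let $N\ge g^2$ be a power of two. Choose $w$ so that $T$ has $g$ disjoint subtrees, called *gadgets*, each with $N$ pairs of sibling addresses. Set

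$$k=(g-1)(N+1)+1.$$

Normally all addresses have label 0. A *pulse* on a gadget consists of two events. The first gives label 1 to the left address of each of its pairs, and the second restores label 0.

A gadget is *prepared* if it has a rule at its root and a rule with label 0 on each right address. A pulse on a prepared gadget takes two updates. With $k$ rules, one can hold a default rule and keep all but one gadget prepared. We use such a table as the initial one.

Since $g\le N/4$, we have $k\le(g-1)N+N/4$, and hence $\varepsilon k\le N/4$. The online table therefore has at most $gN-N/2$ rules. So at least $N/2$ pairs are *bare*, meaning that neither address carries a rule. Two siblings with different labels cannot form a bare pair. Thus a pulse costs the online algorithm at least one update for each pair of the gadget that was bare when the pulse was chosen.

The input consists of phases. At the start of a phase all gadgets are unmarked. While $j\ge2$ gadgets are unmarked, the adversary proceeds as follows.

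- If some marked gadget has at least $N/(4g)$ bare pairs, it pulses that gadget.
- Otherwise the unmarked gadgets have at least $N/4$ bare pairs in total. It pulses one with at least $N/(4j)$ bare pairs and marks it.

The phase ends when one unmarked gadget remains, or after $g^2$ pulses of the first kind. In either case the online algorithm has made at least

$$\frac N4\min\Bigl\{g,\ \sum_{j=2}^g\frac1j\Bigr\}\ \ge\ \frac N4\ln\frac{g+1}2\ \ge\ \frac N4\ln\frac1{8\varepsilon}$$

updates in the phase.

Some gadget is never pulsed during the phase. At the start of the phase, the offline schedule makes it the unprepared gadget, using at most $2(N+1)$ updates. The pulses then cost at most $2(g^2+g)\le5N/2$ updates. As $N\ge16$, the total is at most $5N$ per phase. Repeating the phases proves the theorem. ∎
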